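# A POLYNOMIAL POWER SAVING FOR SUMS IN CONVEX POSITION AND FOR THE VERTICES OF GENERAL PARTITION POLYTOPES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study how often a sum of $m$ independent random vectors in real $d$-space can fall in a set in convex position. If no summand takes a value with probability above $\rho$, we show that this happens with probability $O(\rho^{\gamma-\epsilon})$, where $\gamma=\frac{m-2d+2}{d(m+2)}$. No lattice structure, smoothness or algebraic description is assumed. The exponent tends to $1/d$ as $m$ grows and cannot exceed $2/(d+1)$, whereas the exponent known before was exponentially small in $d$. As a consequence, the *Partition Polytope* of an arbitrary family of partitions of $n$ vectors in $k$-space into $p$ parts has $O(p^{(1-1/(8d^2))n})$ vertices, where $d=k(p-1)$. We also replace the exponent $1/(d2^{d-1})$ in the geometric Littlewood–Offord inequality of Fox, Kwan and Spink by $1/(8d^2)$.

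## 1. INTRODUCTION

In the *Partition Problem* of Hwang, Onn and Rothblum [9], vectors $A^1,\ldots,A^n$ in $k$-space are distributed among $p$ parts, and a convex function of the $p$ part sums is maximized over a family $\Pi$ of admissible partitions. The candidates for an optimum are the vertices of the *Partition Polytope* $\mathcal P_A^\Pi$, whose dimension is at most $d=k(p-1)$. When admissibility depends only on the sizes of the parts, it is shown in [9] that there are polynomially many vertices for fixed $k$ and $p$. For general $\Pi$ there may be exponentially many. Here we ask how far below the trivial bound $p^n$ their number must lie, merely because the dimension is fixed.

Behind this is a basic question of combinatorial geometry: *what fraction of the sums $x_1+\cdots+x_m$, with each $x_i$ taken from a set of $t$ points in $\mathbb R^d$, can lie in a set in convex position?* For a lattice cube, Andrews' theorem [1] bounds this fraction by $O(t^{-2/(d+1)})$. For arbitrary sets the question grew out of the work of Halman, Onn and Rothblum [7] on convex combinatorial optimization. Two summands in the plane were settled in [2, 3] by incidence geometry. Planar projections of $0/1$-polytopes are treated in [8, 10], and the hypergraph version in [11].

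In higher dimension, the best general result we know of is due to Fox, Kwan and Spink [4]. They observe that a set in convex position contains no sum of many two-point sets, and apply a hypergraph Turán theorem. This halves the exponent with each added dimension. For sums with random signs whose largest point probability is polynomially large, Grebennikov and Kwan [5] recover a lattice by inverse Littlewood–Offord theory and apply Andrews' theorem. Outside that range they rely on [4].

Our main result is that the exponent has the same order in general as it has for lattices.

- **Theorem 4.2:** A sum of $m$ independent random vectors in $\mathbb R^d$, each with point probabilities at most $\rho$, lies in a given set in convex position with probability $O(\rho^{\gamma-\epsilon})$, where
$$\gamma=\gamma(m,d):=\frac{m-2d+2}{d(m+2)}.$$

The exponent is positive for $m\ge 2d-1$ and tends to $1/d$. No positive exponent is possible for $m<d$, and no exponent above $2/(d+1)$ is possible for any $m$. So the number of summands and the limiting exponent are both within a factor two of best possible. We deduce the following.

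- **Theorem 4.3:** Every Partition Polytope has $O(p^{(1-1/(8d^2))n})$ vertices. In particular, every linear image in $\mathbb R^d$ of a $0/1$-polytope in $\mathbb R^n$ has $O(2^{(1-1/(8d^2))n})$ vertices.

- **Theorem 4.4:** A sum of vectors in $\mathbb R^d$ with random signs, whose largest point probability is $\rho$, lies in a given set in convex position with probability $O(\rho^{1/(8d^2)})$.

The corresponding exponent in [4, Theorem 1.9(2)] is $1/(d2^{d-1})$, and ours is larger for all $d\ge7$. We do not determine the optimal exponents. A factor two remains open in Theorem 4.2, and in Theorem 4.4, as for $0/1$-polytopes, the truth lies between $1/(8d^2)$ and $2/(d+1)$.

Two observations drive the polynomial bound of [9]: the functional exposing a vertex decreases under every admissible local change, and linear functionals order a point set in few ways. For a sparse family most local changes are inadmissible, so we apply these observations to clusters of points, at every level of a partition tree. The difficulty is that an arbitrary convex surface, unlike a hyperplane, may meet every cluster. Its part with a nearly fixed normal does behave like a hyperplane, but fixing the normal anew at each level seems to cost more than it gains. We show that the total cost is essentially the information that the normal carries about the summand in question. Since one normal serves all the summands, this is small for a typical summand.

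In Section 2 we give the definitions and the examples which limit the exponents. In Section 3 we combine Matoušek's partition theorem [12], applied to the points, with Guth's polynomial partitioning [6], applied to the normals, and derive three entropy inequalities. In Section 4 we prove the theorems above and give applications to hypergraphs and sumsets.

## 2. Partition Polytopes and Sums in Convex Position

A set $S\subset\mathbb R^d$ is *in convex position* if none of its points is a convex combination of other points of $S$. The vertex set of a polytope and the boundary of a strictly convex body are examples. All random vectors below take finitely many values, and we put $\rho(X):=\max_x\Pr[X=x]$. We assume $d\ge2$ throughout, since on the line $S$ has at most two points.

Let $A$ be a real $k\times n$ matrix with columns $A^1,\ldots,A^n$. For an ordered partition $\pi=(\pi_1,\ldots,\pi_p)$ of $[n]=\{1,\ldots,n\}$ into possibly empty parts, let $A^\pi$ be the $k\times p$ matrix with $j$th column $\sum_{i\in\pi_j}A^i$.

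**Partition Polytope.** For an arbitrary nonempty family $\Pi$ of such partitions, put
$$\mathcal P_A^\Pi:=\operatorname{conv}\{A^\pi:\ \pi\in\Pi\}.$$
The sum of the columns of $A^\pi$ does not depend on $\pi$. Deleting the last column therefore embeds $\mathcal P_A^\Pi$ in $\mathbb R^d$, where $d=k(p-1)$.

The following examples are standard. They use the paraboloid $\Sigma:=\{(z,|z|^2):z\in\mathbb R^{d-1}\}$, which is in convex position, and the unit vectors $e_1,\ldots,e_d$.

**Example 2.1. Too Few Summands.** For $i=1,\ldots,d-1$ let $X_i=z_ie_i+z_i^2e_d$, with the $z_i$ independent and uniform in $[t]$. Then $\rho(X_i)=1/t$, yet the sum always lies in $\Sigma$.

**Example 2.2. Lattice Box.** Fix $m$, and let $X_1,\ldots,X_m$ be independent and uniform in
$$Q:=\{0,\ldots,M-1\}^{d-1}\times\{0,\ldots,M^2-1\},$$
so that each has $\rho(X_i)=\rho:=M^{-(d+1)}$. Write their sum as $(z,w)$. The integer $w-|z|^2$ takes $O(M^2)$ values. Hence some vertical translate of $\Sigma$ contains the sum with probability $\Omega(M^{-2})=\Omega(\rho^{2/(d+1)})$.

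**Example 2.3. Binary Digits.** Let $p=2$, $k=d$, $M=2^\ell$ and $n=(d+1)\ell$. Take as columns of $A$ the vectors $2^ae_b$ with $0\le a<\ell$ and $b<d$, and the vectors $2^ae_d$ with $0\le a<2\ell$. The first column of $A^\pi$ runs bijectively over $Q$. Let $\Pi$ consist of the partitions for which it lies on the most popular vertical translate of $\Sigma$. Then $\mathcal P_A^\Pi$ has $\Omega(2^{(1-2/(d+1))n})$ vertices; compare [10] for $d=2$. The same vectors with random signs show that the exponent in Theorem 4.4 cannot exceed $2/(d+1)$.

## 3. Preparation

In this section $c$ denotes a constant depending only on $d$, whose value may change from one occurrence to the next. Logarithms are to base 2, and $H$ is Shannon entropy.

Let $P_1,\ldots,P_m\subset\mathbb R^d$ be finite, and let $\Gamma\subseteq P_1\times\cdots\times P_m$. A vector $\nu\in\mathbb R^d$ *exposes* a tuple $x\in\Gamma$ if
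$$\nu^Tx_i>\nu^Ty_i\quad\text{whenever $y\in\Gamma$ differs from $x$ in coordinate $i$ and in no other.}$$
We call $\Gamma$ *locally exposed* if each of its tuples is exposed by some vector. This property passes to subsets, and the vectors exposing a given tuple form an open cone. The next lemma, a counterpart of [9, Lemma 3.1], is our only use of convex position.

**Lemma 3.1.** *If $S$ is in convex position, then $\Gamma=\{x\in P_1\times\cdots\times P_m:\ \sum_ix_i\in S\}$ is locally exposed.*

*Proof.* Each point of the finite set $S'=S\cap(P_1+\cdots+P_m)$ is a vertex of $\operatorname{conv}(S')$. For $x\in\Gamma$ choose $\nu$ uniquely maximized over $S'$ at $\sum_ix_i$. If $y\in\Gamma$ differs from $x$ only in coordinate $i$, then its sum is another point of $S'$, and so $\nu^T(x_i-y_i)>0$. □

We shall use three published results. A hyperplane *crosses* a set if it meets the set without containing it. The *regions* of a nonzero polynomial are the connected components of the complement of its zero set.

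**(M)** (Matoušek [12].) *Let $P\subset\mathbb R^d$ be finite and let $2\le s<|P|$ be an integer. Then $P$ can be partitioned into classes of size at least $s$ and less than $2s$, each enclosed in a relatively open convex polytope with at most $c$ vertices, so that every hyperplane crosses at most $c(|P|/s)^{1-1/d}$ of these polytopes.* The enclosing sets in [12] are relatively open simplices. We intersect any unbounded ones with a large open box.

**(G)** (Guth [6].) *For any $N$ distinct hyperplanes in $\mathbb R^{d-1}$ and any integer $q\ge1$, there is a nonzero polynomial of degree at most $q$ each of whose regions meets at most $cN/q$ of the hyperplanes.*

**(W)** (Warren [13].) *A nonzero polynomial on $\mathbb R^{d-1}$ of degree at most $D$, where $D\geq 1$, has at most $cD^{d-1}$ regions.*

Fix integers $q\ge4$ and $t\ge2$, and put
$$r:=q^d,\qquad J:=\left\lceil\frac{\log t}{\log(r/4)}\right\rceil .$$

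**Lemma 3.2.** *Every nonempty set $P\subset\mathbb R^d$ of at most $t$ points is the root of a tree of subsets of $P$ with the following properties.*

1. *All leaves have depth $J$ and are singletons.*
2. *Each inner node is partitioned by its children, of which there are at most $r$.*
3. *Each node $B$ other than the root is enclosed in a relatively open convex polytope $\sigma(B)$ with at most $c$ vertices. Every hyperplane crosses the polytopes of at most $cr/q$ children of any one node.*

*Proof.* Split a node $B$ with $|B|\le r$ into singletons, each serving as its own polytope. If $|B|>r$, apply (M) with $s=\lceil|B|/r\rceil$. This gives at most $r$ children, each of size at most $4|B|/r$, and at most $cr^{1-1/d}=cr/q$ crossings per hyperplane. A node of depth $j$ then has at most $\max\{1,t(4/r)^j\}$ points, so the nodes of depth $J$ are singletons. □

By a *direction* we mean a vector in $\mathbb R^d$ with last coordinate 1. We identify the space of directions with $\mathbb R^{d-1}$.

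To each inner node $B$ we attach a list $\mathcal H(B)$ of hyperplanes in this space. For every ordered pair $B',B''$ of children of $B$, possibly equal, and all vertices $v$ of $\sigma(B')$ and $w$ of $\sigma(B'')$ with $v\ne w$, we enter the set $\{\nu:\nu^Tv=\nu^Tw\}$, unless it is empty. Counted with repetitions, the list has at most $cr^2$ entries. A direction is *generic for $B$* if it lies on none of them.

We say that $B'$ is *below* $B''$ in direction $\nu$ if $\nu^Tv<\nu^Tw$ for all $v\in\sigma(B')$ and $w\in\sigma(B'')$. For generic $\nu$, the image $\nu^T\sigma(B')$ is a point if $\sigma(B')$ is a point, and is an open interval otherwise. Consequently, for generic $\nu$ and distinct children, $B'$ is below $B''$ exactly when $\nu^Tv\le\nu^Tw$ for all vertices $v$ of $\sigma(B')$ and $w$ of $\sigma(B'')$.

**Lemma 3.3.** *There is an integer $1\le D\le cq\log q$ such that every inner node $B$ has a nonzero polynomial $f_B$ on the space of directions, of degree at most $D$, with the following property. For each region $U$ of $f_B$ there is a set $E(B,U)$ of at most $cr^2/q$ ordered pairs of children of $B$ such that, in every pair outside $E(B,U)$, one fixed member is below the other in all directions of $U$ which are generic for $B$.*

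*Proof.* Group the distinct hyperplanes of $\mathcal H(B)$ according to the interval $[2^l,2^{l+1})$ containing their multiplicity. There are at most $c\log q$ groups. Apply (G) to each group, and let $f_B$ be the product of the resulting polynomials. Each region $U$ of $f_B$ lies in a region of each factor. So it meets at most $cr^2/q$ entries of $\mathcal H(B)$, counted with repetitions.

Fix a generic $\nu_0\in U$. Put $(B',B'')$ into $E(B,U)$ if one of the entries made for this pair meets $U$, or if the images $\nu_0^T\sigma(B')$ and $\nu_0^T\sigma(B'')$ intersect. There are at most $cr^2/q$ pairs of the first kind.

To count the pairs of the second kind, consider a family of pairwise intersecting images. They have a common point $\tau$, so the hyperplane $\{x:\nu_0^Tx=\tau\}$ meets all the corresponding polytopes. By genericity it contains such a polytope only if that polytope is a point, and this happens for at most one child. Thus the images define an interval graph on at most $r$ vertices with clique number $\omega\le cr/q+1$. Such a graph has at most $r\omega$ edges. Including the pairs $(B',B')$, we obtain $|E(B,U)|\le cr^2/q$.

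In a pair outside $E(B,U)$, one member is below the other in direction $\nu_0$. Since $U$ is connected, none of the comparisons between their vertices changes within $U$. So the same member is below the other in all generic directions of $U$. □

For the rest of this section, let $P_1,\ldots,P_m$ have at most $t$ points each, and let $\Gamma\subseteq P_1\times\cdots\times P_m$ be a nonempty set each of whose tuples is exposed by a direction. Fix a tree for each $P_i$ and a polynomial for each inner node. By openness, we can choose for each $x\in\Gamma$ an exposing direction $\nu(x)$ which is generic for all inner nodes and is not a zero of any $f_B$. Put
$$T:=\log t,\qquad \Delta:=mT-\log|\Gamma|.$$
Our aim is a lower bound on $\Delta$.

Let $X=(X_1,\ldots,X_m)$ be uniform in $\Gamma$, and let $Z_i$ be $X$ with its $i$th coordinate deleted. For $0\le j\le J$ let $B_{i,j}$ be the node of depth $j$ containing $X_i$. For $1\le j\le J$ let $U_{i,j}$ be the region of $f_{B_{i,j-1}}$ containing $\nu(X)$. We reveal $X_i$ through the sequence
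$$U_{i,1},\ B_{i,1},\ U_{i,2},\ B_{i,2},\ \ldots,\ U_{i,J},\ B_{i,J}. \tag{1}$$
Let $F_{i,j}$ be the part of (1) preceding $B_{i,j}$, and let $G_{i,j}$ be the part preceding $U_{i,j}$. Define
$$a_i:=\sum_{j=1}^JH(B_{i,j}\mid F_{i,j}),\qquad b_i:=\sum_{j=1}^JH(B_{i,j}\mid F_{i,j},Z_i),\qquad u_i:=\sum_{j=1}^JH(U_{i,j}\mid G_{i,j}).$$

The first inequality uses a conditionally independent copy, a familiar device in entropy proofs of counting inequalities.

**Lemma 3.4.** *For each $i$ we have $a_i+b_i\le J\log(cr^2/q)$.*

*Proof.* Fix $j$, and abbreviate $B:=B_{i,j}$ and $F:=F_{i,j}$. Let $X'$ be a conditionally independent copy of $X$ given $(F,Z_i)$, and let $B'$ be the node of depth $j$ containing $X_i'$. Then $X$ and $X'$ are tuples of $\Gamma$ which agree outside coordinate $i$. Moreover, $B$ and $B'$ are children of $B_{i,j-1}$, and both $\nu(X)$ and $\nu(X')$ lie in $U_{i,j}$. By exposure,
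$$\nu(X)^TX_i\ge\nu(X)^TX_i',\qquad \nu(X')^TX_i'\ge\nu(X')^TX_i .$$
So $B$ is not below $B'$ in direction $\nu(X)$, and $B'$ is not below $B$ in direction $\nu(X')$. Therefore $(B,B')$ belongs to $E(B_{i,j-1},U_{i,j})$, a set determined by $F$. By Lemma 3.3,
$$\log(cr^2/q)\ \ge\ H(B,B'\mid F)\ \ge\ H(B\mid F)+H(B'\mid B,F,Z_i)\ =\ H(B\mid F)+H(B\mid F,Z_i).$$
Summing over $j$ proves the lemma. □

The next lemma disposes of the cost $u_i$ of revealing the regions. The point is that, once $X_i$ is known, all $J$ regions in (1) together carry only $O(\log J)$ bits.

**Lemma 3.5.** *For each $i$ we have*
$$2a_i\le\Delta+J\log(cr^2/q)+\log\big(c(JD)^{d-1}\big).$$

*Proof.* The point $X_i$ determines all the nodes $B_{i,j}$. Given $X_i$, the regions $U_{i,1},\ldots,U_{i,J}$ are determined by the region of $\prod_{j=1}^Jf_{B_{i,j-1}}$ containing $\nu(X)$. This product has degree at most $JD$. By the chain rule, the sequence (1) has entropy $a_i+u_i$, so (W) gives
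$$a_i+u_i\le T+\log\big(c(JD)^{d-1}\big). \tag{2}$$
On the other hand, (1) determines $X_i$. Apply the chain rule conditionally on $Z_i$, and drop this conditioning in the terms for the regions. Since $H(Z_i)\le(m-1)T$, we get
$$T-\Delta\le H(X)-H(Z_i)=H(X_i\mid Z_i)\le b_i+u_i. \tag{3}$$
By (2) and (3), $a_i-b_i\le\Delta+\log(c(JD)^{d-1})$. Adding the inequality of Lemma 3.4 finishes the proof. □

Our last lemma uses the fact that one direction serves all the coordinates.

**Lemma 3.6.** *We have*
$$mT-\Delta\le J\log\big(c(mD)^{d-1}\big)+\sum_{i=1}^ma_i .$$

*Proof.* Reveal the $m$ sequences (1) together: at step $j$, first all the $U_{i,j}$ and then all the $B_{i,j}$. Given the nodes of depth $j-1$, the tuple $(U_{1,j},\ldots,U_{m,j})$ is determined by a region of $\prod_{i=1}^mf_{B_{i,j-1}}$. By (W), it contributes at most $\log(c(mD)^{d-1})$ to the entropy. When $B_{i,j}$ is revealed, $F_{i,j}$ is already known, so $B_{i,j}$ contributes at most $H(B_{i,j}\mid F_{i,j})$. After $J$ steps $X$ is determined, and $H(X)=mT-\Delta$. □

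## 4. Counting Vertices and Bounding Probabilities

We begin with the counting form of the main result. Recall that $\gamma(m,d)=\frac{m-2d+2}{d(m+2)}$.

**Theorem 4.1.** *For $d\ge2$, $m\ge2d-1$ and $\epsilon>0$ there is a constant $C$ with the following property. If $P_1,\ldots,P_m\subset\mathbb R^d$ have at most $t$ points each, then every locally exposed $\Gamma\subseteq P_1\times\cdots\times P_m$ satisfies*
$$|\Gamma|\le C\,t^{\,m-\gamma(m,d)+\epsilon}.$$
*In particular, this bounds the number of tuples whose sum lies in a given set in convex position.*

*Proof.* We may assume $t\ge2$ and $\Gamma\neq\emptyset$. By openness and scaling, each tuple is exposed by a vector with last coordinate $1$ or $-1$. Keep the tuples with the more common sign, and replace every $P_i$ by $-P_i$ if that sign is negative. At the cost of a factor two in $|\Gamma|$, we are in the setting of Section 3.

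Write $x\lesssim y$ if $x\le y+\eta T+K$, where $\eta$ and $K$ depend only on $d,m,q$, and $\eta\to0$ as $q\to\infty$ with $d,m$ fixed. Since $J\le1+T/(d\log q-2)$, we have
$$J\log q\lesssim T/d,\qquad J\log\log q\lesssim0,\qquad J\lesssim0.$$
As $r=q^d$ and $D\le cq\log q$, it follows that
$$J\log(cr^2/q)\lesssim\frac{2d-1}{d}T,\qquad J\log\big(c(mD)^{d-1}\big)\lesssim\frac{d-1}{d}T,\qquad \log\big(c(JD)^{d-1}\big)\lesssim0 .$$
Substituting Lemma 3.5 into Lemma 3.6, we find
$$mT-\Delta\ \lesssim\ \frac{d-1}{d}T+\frac m2\left(\Delta+\frac{2d-1}{d}T\right),$$
that is,
$$\frac{m-2d+2}{d}\,T\ \lesssim\ (m+2)\Delta .$$
Fixing $q$ large enough in terms of $d,m,\epsilon$ gives $\Delta\ge(\gamma(m,d)-\epsilon)T-K$, with $K$ depending only on $d,m,\epsilon$. This is the required bound. The last assertion follows from Lemma 3.1. □

**Theorem 4.2.** *For $d\ge2$, $m\ge2d-1$ and $\epsilon>0$ there is a constant $C$ with the following property. If $X_1,\ldots,X_m$ are independent random vectors in $\mathbb R^d$ with $\rho(X_i)\le\rho\le 1$ for all $i$, and $S\subset\mathbb R^d$ is in convex position, then*
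$$\Pr[X_1+\cdots+X_m\in S]\le C\rho^{\,\gamma(m,d)-\epsilon}.$$

*Proof.* We may assume $\epsilon<\gamma(m,d)$. Let $t:=\lfloor1/\rho\rfloor$, so that $t\ge1/(2\rho)$. The probability vector of $X_i$, multiplied by $t$, has entries in $[0,1]$ and sum $t$. It is therefore a convex combination of $0/1$-vectors with exactly $t$ ones. Thus $X_i$ can be generated by choosing a random $t$-set $P_i$ and then a uniform point of $P_i$, independently for different $i$. Conditionally on the $P_i$, Theorem 4.1 bounds the probability by $Ct^{-\gamma(m,d)+\epsilon}$. Now average over the $P_i$. □

In the next three theorems we gather the summands into $m_0:=4d-2$ groups. Note that
$$\gamma(m_0,d)=\frac1{2d},\qquad \frac{\gamma(m_0,d)}{m_0}=\frac1{4d(2d-1)}>\frac1{8d^2}. \tag{4}$$

**Theorem 4.3.** *Fix $k$ and $p$ with $d:=k(p-1)\ge2$. For every $A\in\mathbb R^{k\times n}$ and every nonempty family $\Pi$ of ordered partitions of $[n]$ into $p$ parts, the Partition Polytope $\mathcal P_A^\Pi$ has $O(p^{(1-1/(8d^2))n})$ vertices.*

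*Proof.* Split $[n]$ into $m_0$ groups of size at most $\lceil n/m_0\rceil$. For the $i$th group, let $P_i\subset\mathbb R^d$ consist of its possible contributions to the first $p-1$ columns of $A^\pi$. Then $|P_i|\le t:=p^{\lceil n/m_0\rceil}$. The vertices of $\mathcal P_A^\Pi$, embedded in $\mathbb R^d$, form a subset of $P_1+\cdots+P_{m_0}$ in convex position. By Theorem 4.1 there are $O(t^{m_0-\gamma(m_0,d)+\epsilon})$ of them. For small $\epsilon$ the claim follows from (4). □

For $p=2$, the first column of $A^\pi$ is the image under $A$ of the indicator vector of $\pi_1$. So the theorem covers all linear images of all $0/1$-polytopes.

**Theorem 4.4.** *For $d\ge2$ there is a constant $C$ with the following property. Let $X=\xi_1v_1+\cdots+\xi_nv_n$, where $v_1,\ldots,v_n\in\mathbb R^d$ and the $\xi_i$ are independent uniform signs. If $S\subset\mathbb R^d$ is in convex position, then*
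$$\Pr[X\in S]\le C\rho(X)^{1/(8d^2)} .$$

*Proof.* As in [4], we split the sum into blocks. For $I\subseteq[n]$ put $\rho_I:=\rho(\sum_{i\in I}\xi_iv_i)$. For disjoint $I,I'$ we have $\rho_{I\cup I'}\ge\rho_I\rho_{I'}$. In particular, adding one index decreases $\rho_I$ by a factor of at most two. Let $\lambda:=\rho(X)^{1/m_0}$. We may assume $2\lambda<1$.

We choose disjoint sets $I_1,\ldots,I_{m_0-1}$ in turn, each with $\lambda<\rho_{I_g}\le2\lambda$. Once $g\le m_0-1$ of them are chosen, the set $R$ of remaining indices satisfies $\rho_R\le\rho(X)/\lambda^g\le\lambda$. If $g<m_0-1$, we can therefore take for $I_{g+1}$ a minimal subset $I$ of $R$ with $\rho_I\le2\lambda$. At the end let $I_{m_0}:=R$. Now apply Theorem 4.2 to the $m_0$ block sums with $\rho=2\lambda$, and use (4). □

A *convex embedding* of a uniform hypergraph in $\mathbb R^d$ is an injective placement of its vertices for which the barycenters of the edges are distinct and in convex position [7]. For $m<d$, an $m$-uniform hypergraph on $t$ vertices with such an embedding can have $\Theta(t^m)$ edges. For $m\ge d$, the order of the maximum is left open in [11].

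**Theorem 4.5.** *Fix $d\ge2$, $m\ge4d-2$ and $\epsilon>0$, and put $s:=\lfloor m/(4d-2)\rfloor$. An $m$-uniform hypergraph on $t$ vertices with a convex embedding in $\mathbb R^d$ has $O(t^{m-s/(2d)+\epsilon})$ edges.*

*Proof.* Let $P$ be the set of embedded vertices, and let $P'$ be the set of sums of $s$ points of $P$, so that $|P'|\le t^s$. The edge sums are distinct and in convex position. They are covered by at most $t^{m-sm_0}$ translates of the sum of $m_0$ copies of $P'$. By Theorem 4.1 and (4), each translate contains $O((t^s)^{m_0-1/(2d)+\epsilon/s})$ of them. □

Finally, we show that convex position forces growth under addition. Write $jS$ for the set of sums of $j$ points of $S$, with repetitions allowed.

**Theorem 4.6.** *For $d\ge2$ and $\epsilon>0$ there is an integer $h$ such that every finite $S\subset\mathbb R^d$ in convex position satisfies $|hS|=\Omega(|S|^{d/(d-1)-\epsilon})$.*

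*Proof.* Fix $m\ge2d-1$ and $0<\beta<\gamma(m,d)$. For $j\ge1$, let $X_1,\ldots,X_{m-1}$ be uniform in $-(jS)$ and let $X_m$ be uniform in $((m-1)j+1)S$, all independent. Each has point probabilities at most $1/|jS|$. Whatever the values of $X_1,\ldots,X_{m-1}$, exactly $|S|$ values of $X_m$ put the sum in $S$. Since $X_m$ takes at most $|mjS|$ values, Theorem 4.2 gives
$$\frac{|S|}{|mjS|}\le C\,|jS|^{-\beta}.$$
Applying this for $j=1,m,\ldots,m^{l-1}$ yields $|m^lS|=\Omega(|S|^{1+\beta+\cdots+\beta^l})$. By taking $m$ large we can bring $\beta$ arbitrarily close to $1/d$. For large $l$ the exponent is then arbitrarily close to $d/(d-1)$. □
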